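\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Global Embedding Theorem]{Global Embedding of Analytic Quasi-Periodic Cocycles and the Optimal Width of Analyticity}
\author{Claude}
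\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every analytic quasi-periodic cocycle homotopic to the identity, with values in any closed matrix group and over any translation $\mu$ of any torus, is the Poincar\'e map of an analytic quasi-periodic linear system. A cocycle of width $h$ gives a system of width $h/(1+\max_j|\mu_j|)$. This removes the smallness assumption from the embedding theorem of You and Zhou at no cost in width, and answers their question. For $SL(2,\R)$ and $Sp(2n,\R)$ the system can be taken to be a Schr\"odinger equation. Near any constant we obtain a linear estimate, under a smallness condition independent of the width and the frequency. Finally, we show that the width is optimal in both the local and the global theorem. For one-frequency cocycles this is so at every irrational frequency, including the Diophantine ones.
\end{abstract}

\maketitle

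\section{Motivations and main results}

Let $G\subset GL(n,\R)$ be a closed subgroup with Lie algebra $\g$; groups of complex matrices are regarded as groups of real matrices. We study quasi-periodic linear systems
\begin{equation}\label{sys}
\left\{\begin{array}{l}\dot u=A(\theta)u\\ \dot\theta=\omega=(1,\mu),\end{array}\right.
\end{equation}
where $\theta=(\theta_1,\tilde\theta)\in\T\times\T^{d-1}$, $\T=\R/\Z$, $\mu\in\R^{d-1}$ and $A:\T^d\to\g$. The basic example, with $G=Sp(2n,\R)$, is the Schr\"odinger equation $\ddot y=Q(\theta+t\omega)y$, for which
\begin{equation}\label{schr}
A(\theta)=\begin{pmatrix}0&I\\ Q(\theta)&0\end{pmatrix},\qquad Q(\theta)=Q(\theta)^T .
\end{equation}

In discrete time one has the cocycles $(\mu,\cA):(x,u)\mapsto(x+\mu,\cA(x)u)$, with $\cA:\T^{d-1}\to G$. If $\Phi^t(\theta)$ is the fundamental solution of \eqref{sys}, its Poincar\'e map is the cocycle $\cA(x)=\Phi^1(0,x)$. We then call $A$ a \emph{generator} of $(\mu,\cA)$. A cocycle with a generator is homotopic to the identity, through the maps $\Phi^t(0,\cdot)$. We ask when a generator exists, and how far into the complex domain it can be made to extend.

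Throughout, $|\cdot|$ is the maximum norm on vectors. We write $C^\omega_h(\T^d,*)$ for the $*$-valued functions on $\T^d$ with a bounded holomorphic extension to $|\im\theta|<h$, and $\|\cdot\|_h$ for the supremum there. For $G$-valued functions we require the same of the inverse. We call $h$ the \emph{width}, and put
$$h_*=\frac{h}{1+|\mu|}.$$

\subsection{Review of earlier results}

\subsubsection{Embedding of cocycles}
In the smooth category, generators were constructed by suspension by Rychlik \cite{Ry} and Chavaudret \cite{Ch}. In the analytic category, You and Zhou \cite[Theorem 1.1]{YZ} proved the following for the classical groups. If $A\in\g$ is constant and $\|U\|_h<\epsilon(A,h,\mu)$, then $(\mu,e^Ae^U)$ has a generator $\tilde A+F$ of width $h/(1+\sum_j|\mu_j|)$, with $\tilde A$ constant and $F=O(\|U\|_h^{1/2})$. For diagonalizable $A$ they obtain $\tilde A=A$ and $F=O(\|U\|_h)$. This theorem transfers the almost reducibility theory of Hou and You \cite{HY} to cocycles; see \cite{HPZ} for a recent use. You and Zhou also embedded uniformly hyperbolic and almost reducible $SL(2,\R)$ cocycles, and asked whether every analytic one-frequency $SL(2,\R)$ cocycle homotopic to the identity can be embedded. The width matters in applications: the loss from $h$ to $h_*$ enters the hypothesis of their localization theorem.

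\subsubsection{Inclusion of maps into flows}
The corresponding problem for analytic diffeomorphisms was treated by Douady, Kuksin and P\"oschel, using theorems of Grauert, and by Pronin and Treschev, using continuous averaging; see \cite{KP,PT} and the surveys \cite{T,ST}. The theorem of \cite{PT} is global, respects Lie subalgebras, and gives linear perturbative estimates on a smaller complex neighborhood. These methods, or Grauert's Oka principle \cite{Gr} applied to the suspension bundle, are a natural route to the bare existence of an analytic generator, and we do not claim that idea. Our concern is with what they do not provide: bounded generators of the full width, generators of the form \eqref{schr}, and the optimality of the width.

\subsection{Embedding theorems}

The flow carries the strip $|\im x|<h$ in complex time to the domains
$$D_{h,r}=\{\theta:\ |\im\theta_1|<r,\ |\im(\tilde\theta-\theta_1\mu)|<h\}.$$
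Let $\|\cdot\|_{h,r}$ be the supremum on $D_{h,r}$. For a subspace $V\subset\g$, let $\cB^\mu_h(V)$ be the space of maps $F:\T^d\to V$ which extend holomorphically to $D_{h,\infty}$ with $\|F\|_{h,r}\le Ce^{Cr}$ for some $C$ and all $r>0$. Since $D_{h,h_*}$ contains $\{|\im\theta|<h_*\}$, we have
$$\cB^\mu_h(V)\subset C^\omega_{h_*}(\T^d,V),\qquad \|F\|_{h_*}\le\|F\|_{h,h_*}.$$

\subsubsection{A global embedding theorem}
Our main result is the following.

\begin{Theorem}\label{global}
Let $\mu\in\R^{d-1}$ and $h>0$. Let $\cA\in C^\omega_h(\T^{d-1},G)$ be continuous up to the boundary of the strip, and homotopic to the identity as a map $\T^{d-1}\to G$. Then:
\begin{enumerate}
\item $(\mu,\cA)$ has a generator $A\in\cB^\mu_h(\g)\subset C^\omega_{h_*}(\T^d,\g)$.
\item If $G=Sp(2n,\R)$, in particular if $G=SL(2,\R)$, this generator can be chosen of the Schr\"odinger form \eqref{schr}.
\end{enumerate}
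\end{Theorem}

\begin{Remark}
The Poincar\'e map of any $A\in\cB^\mu_h(\g)$ has width $h$. So, measured on the domains $D_{h,r}$, nothing is lost in passing from the cocycle to the system and back.
\end{Remark}

\begin{Remark}
Continuity up to the boundary is automatic after an arbitrarily small decrease of $h$. It cannot simply be omitted. For $G=SO(2)$, the rotation through the angle $\log(\cosh2\pi h-\cos2\pi x_1)$ is bounded on the strip, but the angle is not, so there is no generator in $\cB^\mu_h(\g)$.
\end{Remark}

Part (2) applies, for instance, to every analytic discrete Schr\"odinger cocycle, at any coupling and any fixed energy. It also has the following consequence.

\begin{Corollary}\label{cor}
Every analytic system \eqref{sys} with values in $sp(2n,\R)$ is analytically conjugate, over $\T^d$, to a Schr\"odinger system.
\end{Corollary}

\subsubsection{A uniform local embedding theorem}

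\begin{Theorem}\label{local}
Let $A\in\g$, and let $V\subset\g$ be a subspace with
\begin{equation}\label{kalman}
V+\ad_AV+\ad_A^2V+\cdots=\g,
\end{equation}
for example $V=\g$. There are $\epsilon,c>0$, depending only on $G$, $A$ and $V$, with the following property. For all $d,\mu,h$ and all $U\in C^\omega_h(\T^{d-1},\g)$ with $\|U\|_h<\epsilon$, the cocycle $(\mu,e^Ae^U)$ has a generator $A+F$ with $F\in\cB^\mu_h(V)$ and
$$\|F\|_{h,r}\le c\,e^{cr}\|U\|_h\qquad\text{for all }r>0 .$$
In particular $\|F\|_{h_*}\le c\,e^{ch_*}\|U\|_h$.
\end{Theorem}

Thus the constant part is kept and the estimate is linear, whether or not $A$ has Jordan blocks. For $d\ge3$ the width $h_*$ is also larger than that of \cite{YZ}.

\subsection{Optimality of the width}

Here we assume that $(1,\mu)$ is rationally independent. We say that $G$ \emph{contains a circle} if $e^{2\pi J}=I$ for some nonzero $J\in\g$, and that the circle is \emph{non-central} if $J$ is not in the center of $\g$. There are non-central circles in $Sp(2n,\R)$, in $SL(n,\R)$ and $U(n)$ for $n\ge2$, in $SO(n)$ for $n\ge3$, and in the group $SE(2)\subset SL(3,\R)$ of rigid motions of the plane.

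\subsubsection{The local theorem}

\begin{Theorem}\label{optloc}
Suppose that $G$ contains a non-central circle. Let $h>0$ and $s>h_*$.
\begin{enumerate}
\item For every $d$ and $\mu$ there is $A\in\g$ for which the following statement is false, whatever $c,\epsilon>0$ are: each $(\mu,e^Ae^U)$ with $\|U\|_h<\epsilon$ has a generator $A+F$ with $\|F\|_s\le c\|U\|_h$.
\item If $d=2$, then for every irrational $\mu$ there are $\cA_j\to I$ in $C^\omega_h(\T,G)$ such that no sequence of generators of the $(\mu,\cA_j)$ converges in $C^\omega_s$ to a constant.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (2) excludes a local theorem of larger width with any estimate at all. The obstruction is nonlinear. Indeed, for Diophantine $\mu$ the equation linearized at the identity, $\int_0^1F(t,x+t\mu)\,dt=U(x)$, has a solution independent of $\theta_1$ which has every width less than $h$.
\end{Remark}

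\subsubsection{The global theorem}
The arithmetic conditions in the next statement are defined in Section \ref{arith}. The one in (2) holds for almost every $\mu$, and the one in (3) for a residual set of $\mu$.

\begin{Theorem}\label{optglob}
Let $h>0$, and assume one of the following:
\begin{enumerate}
\item $G=SE(2)$, $d=2$, and $\mu$ is any irrational number;
\item $G=SE(2)$, $d$ is arbitrary, and $\beta(\mu)=0$;
\item $G$ contains a circle, $d$ is arbitrary, and $\mu$ is super-Liouvillean.
\end{enumerate}
Then there are cocycles as in Theorem \ref{global}, arbitrarily close to $I$ in $C^\omega_h$, which have no generator in $C^\omega_s(\T^d,\g)$ for any $s>h_*$.
\end{Theorem}

We do not settle every pair $(G,\mu)$. In particular, for $G=SL(2,\R)$ and Diophantine $\mu$, we do not know whether the width $h_*$ can always be exceeded by generators far from the constants.

\medskip
\noindent\textit{Outline of the paper.} Section 2 collects preliminaries. In Section 3 we show how to smooth a discontinuous generator without changing its Poincar\'e map, and prove Theorem \ref{local}. Section 4 contains the proof of Theorem \ref{global}. The optimality statements are proved in Section 5 for one frequency and in Section 6 for any number of frequencies.

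\section{Preliminaries}

\subsection{Arithmetic conditions}\label{arith}
Let $\|\cdot\|_\T$ be the distance to the integer lattice, and
$$\beta(\mu)=\limsup_{l\in\Z^{d-1},\,|l|\to\infty}\frac{-\log\|\langle l,\mu\rangle\|_\T}{|l|}.$$
We call $\mu$ \emph{super-Liouvillean} if $\limsup_{q\to\infty}-q^{-1}\log\|q\mu\|_\T=\infty$, where $q$ runs over the positive integers. For $d=2$ this means $\beta(\mu)=\infty$.

If $p/q$ is a convergent of the continued fraction of an irrational $\alpha$, then
\begin{equation}\label{cf}
|\alpha-p/q|<q^{-2},\qquad \|\nu\alpha\|_\T\ge\frac1{2q}\quad(1\le\nu<q).
\end{equation}

\subsection{Integrable generators}
For a subspace $V\subset\g$ put
$$X(V)=C^\omega_h(\T^{d-1},V),\qquad \cL(V)=L^1([0,1],X(V)),$$
with $\|a\|=\int_0^1\|a(t)\|_h\,dt$. For $a\in\cL(\g)$ let $\Psi_a$ solve $\dot\Psi_a=a\Psi_a$, $\Psi_a(0)=I$, and let
$$\cP(a)=\Psi_a(1)\in C^\omega_h(\T^{d-1},G).$$
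The $j$-th term of the Picard series of $\cP(a)$ has norm at most $\|a\|^j/j!$, also for complex $a$. Hence $\cP$ is analytic, with bounds independent of $d$ and $h$. By variation of constants,
\begin{equation}\label{DP}
D\cP(a)\,b=\cP(a)\int_0^1\Psi_a(t)^{-1}b(t)\Psi_a(t)\,dt .
\end{equation}
As $G$ is closed, an element of $C^\omega_h(\T^{d-1},G)$ close to $I$ has its logarithm in $X(\g)$.

\subsection{The rank condition}
Condition \eqref{kalman} is Kalman's rank condition, and the next lemma is the usual Gramian construction of control theory \cite{So}.

\begin{Lemma}\label{gram}
Let $T>0$. Condition \eqref{kalman} holds if and only if the spaces $e^{-tA}Ve^{tA}$, $0\le t\le T$, span $\g$. In that case there is a continuous $M:[0,T]\to\operatorname{Hom}(\g,V)$ such that
$$\int_0^Te^{-tA}\big(M(t)W\big)e^{tA}\,dt=W\qquad(W\in\g).$$
\end{Lemma}

\begin{proof}
Let $E_t:V\to\g$ be the restriction of $e^{-t\ad_A}$. By analyticity in $t$, a linear form vanishes on all $E_tV$ if and only if it vanishes on all $\ad_A^jV$. This proves the equivalence. Fix an inner product on $\g$. If the $E_tV$ span $\g$, then $\mathcal G=\int_0^TE_tE_t^*\,dt$ is positive definite, and we take $M(t)=E_t^*\mathcal G^{-1}$.
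\end{proof}

\section{Proof of Theorem \ref{local}}

As in \cite{YZ}, we solve a nonlinear equation in a space of functions whose Fourier modes lie near the hyperplane $\langle\bk,\omega\rangle=0$. The difference is that we allow a thick layer $|\langle\bk,\omega\rangle|\le K$. As $K$ grows, this lets us approximate any integrable generator, however large.

\subsection{Smoothing along the flow}
Let $SU=U(\cdot+\mu)$, an isometry of $X(V)$. Extend each $b\in\cL(V)$ to $\R$ by the rule $b(t+1)=Sb(t)$. For $K\ge1$ put
$$\Sigma_Kb=\kappa_K*b,\qquad\kappa_K(t)=K\Big(\frac{\sin\pi Kt}{\pi Kt}\Big)^2 .$$
Then $\Sigma_Kb$ obeys the same rule.

\begin{Lemma}\label{smooth}
The operators $\Sigma_K$ have the following properties.
\begin{enumerate}
\item $\|\Sigma_Kb\|\le\|b\|$, and $\Sigma_Kb\to b$ in $\cL(V)$ as $K\to\infty$.
\item For $M\in L^1([0,1],\operatorname{Hom}(\g,V))$ there are $\gamma_K\to0$, depending only on $M$, such that $\|\Sigma_K(MW)-MW\|\le\gamma_K\|W\|_h$ for all $W\in X(\g)$.
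\item The function $F(\theta)=\big[(\Sigma_Kb)(\theta_1)\big](\tilde\theta-\theta_1\mu)$ lies in $\cB^\mu_h(V)$, and
$$\|F\|_{h,r}\le CKe^{2\pi Kr}\|b\|$$
with an absolute constant $C$. For constant $A\in\g$, the Poincar\'e map of $A+F$ is $\cP(A+\Sigma_Kb)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $\|b(t)\|_h$ is $1$-periodic and $\kappa_K$ is a probability density, so $\|\Sigma_Kb\|\le\|b\|$. Let $\chi\in L^1([0,1],\R)$, extended by zero, and let $U\in X(V)$. The extension of $\chi U$ is $\sum_j\chi(t-j)S^jU$. Therefore
$$\|\Sigma_K(\chi U)-\chi U\|\le\|\kappa_K*\chi-\chi\|_{L^1(\R)}\|U\|_h,$$
and the first factor tends to zero. Finite sums of such products are dense in $\cL(V)$, which gives (1). Expanding $M$ in a basis of $\operatorname{Hom}(\g,V)$ gives (2).

We have $|\kappa_K(t+i\tau)|\le CKe^{2\pi K|\tau|}/(1+t^2)$. Summing over unit intervals, we see that $\Sigma_Kb$ is entire, with values in the complexification of $X(V)$, and satisfies the bound in (3). The rule $(\Sigma_Kb)(t+1)=S(\Sigma_Kb)(t)$ says that $F$ is $1$-periodic in $\theta_1$. Finally, $F(t,x+t\mu)=[(\Sigma_Kb)(t)](x)$, which identifies the Poincar\'e map.
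\end{proof}

\subsection{Correction of the Poincar\'e map}
Fix $A\in\g$ and $V\subset\g$. Call $b\in\cL(V)$ \emph{regular} if there is $M\in L^1([0,1],\operatorname{Hom}(\g,V))$ such that
\begin{equation}\label{reg}
D\cP(A+b)(MW)=\cP(A+b)\,W\qquad\text{for all }W\in X(\g).
\end{equation}

\begin{Proposition}\label{correct}
Let $b$ be regular. There are $K$ and $\epsilon>0$ such that for each $U\in X(\g)$ with $\|U\|_h<\epsilon$, the equation
$$\cP\big(A+\Sigma_K(b+MW)\big)=\cP(A+b)\,e^U$$
has a solution $W\in X(\g)$. In particular, $\cP(A+b)$ has a generator in $A+\cB^\mu_h(V)$. If $b=0$, then $\|W\|_h\le2\|U\|_h$, and $K,\epsilon$ depend only on $G$, $A$ and $M$.
\end{Proposition}

\begin{proof}
The map $\mathcal N(a)=\log\big(\cP(A+b)^{-1}\cP(A+b+a)\big)$ is analytic from a ball about $0$ in $\cL(\g)$ to $X(\g)$, with bounded first and second derivatives. The radius and the bounds depend only on $G$ and $\|A\|+\|b\|$. By \eqref{reg}, $D\mathcal N(0)(MW)=W$. Put
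$$f_K(W)=\mathcal N\big(\Sigma_Kb-b+\Sigma_K(MW)\big).$$
For large $K$ and small $W$ this is defined, and Lemma \ref{smooth} gives
$$\|f_K(0)\|_h\le C\|\Sigma_Kb-b\|,\qquad
\|Df_K(W)-\mathrm{Id}\|\le C\big(\|W\|_h+\|\Sigma_Kb-b\|+\gamma_K\big).$$
Choose $\epsilon$ and then $K$ so that $\|f_K(0)\|_h\le\epsilon$, and $\|Df_K-\mathrm{Id}\|\le\frac12$ on the ball $\|W\|_h\le4\epsilon$. Then $W\mapsto W-f_K(W)+U$ is a contraction of this ball into itself. Its fixed point satisfies $f_K(W)=U$ and $\|W\|_h\le2\|U\|_h+2\|f_K(0)\|_h$.

Taking $U=0$ and applying Lemma \ref{smooth}(3) gives the generator. If $b=0$, then $f_K(0)=0$, and none of the constants involves $d$, $\mu$ or $h$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
By \eqref{DP} and Lemma \ref{gram} with $T=1$, the element $b=0$ is regular. Take $W$ from Proposition \ref{correct}, and let $F$ be the function associated with $\Sigma_K(MW)$ by Lemma \ref{smooth}(3). Then $A+F$ generates $(\mu,e^Ae^U)$, and the estimate follows from $\|MW\|\le C\|U\|_h$. \qed

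\section{Global embedding results}

\subsection{Factorization on the whole strip}
The next statement is an Oka principle, of the kind found in \cite{Gr} and, for Banach algebras, in \cite{BH}. We need it with a reality condition and up to the boundary, so we give a direct proof. It uses local forms of the Birkhoff and Iwasawa factorizations of loops \cite{PS}.

\begin{Proposition}\label{oka}
If $\cA$ is as in Theorem \ref{global}, then $\cA=e^{U_N}\cdots e^{U_1}$ for some $U_1,\dots,U_N\in X(\g)$.
\end{Proposition}

\begin{proof}
For $\br\in(0,h]^{d-1}$ let $T_\br=\{x\in\C^{d-1}/\Z^{d-1}:|\im x_j|\le r_j\text{ for all }j\}$. All maps on $T_\br$ below are continuous, and holomorphic in the interior, and we use the supremum norm. Let $\Gamma_\br$ be the group of maps $T_\br\to GL(n,\C)$ that send $\T^{d-1}$ into $G$, and let $\Gamma^0_\br$ be the path component of $I$. Let $\fL$ be the Banach Lie algebra of maps $T_\br\to\g\otimes\C$. Put $U^*(x)=\overline{U(\bar x)}$ and $\fL_\R=\{U\in\fL:U^*=U\}$.

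Elements of $\Gamma_\br$ near $I$ are exponentials of elements of $\fL_\R$. Hence $\Gamma^0_\br$ is the set of finite products of such exponentials, and it suffices to prove that $\cA\in\Gamma^0_{(h,\dots,h)}$. Let $\mathcal E$ be the group generated by the exponentials of $\g$-valued trigonometric polynomials. Taking Fej\'er means, we see that $\mathcal E$ is dense in every $\Gamma^0_\br$.

\smallskip
\noindent\textbf{Step 1: a thin strip.} By subdividing the homotopy, write $\cA$ on $\T^{d-1}$ as a product of exponentials of continuous $\g$-valued functions. Approximating these by trigonometric polynomials, we find $E\in\mathcal E$ such that $\cA E^{-1}$ is close to $I$ on $\T^{d-1}$, and hence on a thin strip. Thus $\cA\in\Gamma^0_{(r,\dots,r)}$ for some $r>0$.

\smallskip
\noindent\textbf{Step 2: widening in one variable.} Let $\br'$ be obtained from $\br$ by replacing $r_j$ with $h$. We prove that
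\begin{equation}\label{widen}
\Gamma_{\br'}\cap\Gamma^0_\br\subset\Gamma^0_{\br'} .
\end{equation}
Applying this for $j=1,\dots,d-1$ will finish the proof.

Put $z=e^{2\pi ix_j}$, $R=e^{2\pi r_j}$ and $R'=e^{2\pi h}$. The other variables range over their closed strips and are suppressed. The Laurent expansion in $z$ splits $\fL=\fL_+\oplus\fL_-$, where $\fL_+$ contains the powers $\ge1$ and $\fL_-$ the powers $\le0$. The projections $U\mapsto U_\pm$ are bounded: Cauchy's estimates bound $U_+$ for $|z|\le1$ and $U_-$ for $|z|\ge1$, and $U_++U_-=U$. Elements of $\fL_+$ extend to $|z|\le R$, and those of $\fL_-$ to $|z|\ge1/R$, with the same norm.

By the Campbell--Hausdorff formula and the inverse function theorem, every small $U\in\fL$ has a factorization
$$e^U=e^{\pi_+(U)}e^{\pi_-(U)},\qquad \pi_\pm(U)=U_\pm+O(\|U\|^2)\in\fL_\pm,$$
with $\pi_\pm$ analytic. Let $U_0$ be the coefficient of $z^0$ in $U$, and let $\fL_0$ consist of the elements of $\fL_\R$ independent of $z$. Consider, near $0$, the map
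$$\Xi:\fL_\R\to\fL_+\times\fL_0,\qquad \Xi(U)=(\pi_+(U),U_0).$$
Its derivative at $0$ has the inverse $(Y,Y_0)\mapsto Y+Y^*+Y_0$. So $\Xi$ is a local diffeomorphism.

Now let $\cA$ belong to the left side of \eqref{widen}. After multiplying it by an element of $\mathcal E$, we may assume that $\cA=e^U$ on $T_\br$, with $U\in\fL_\R$ as small as we wish. The map $\cA_+=e^{\pi_+(U)}$ is defined for $|z|\le R$. The identity $\cA_+=\cA e^{-\pi_-(U)}$ extends it, with invertible values, to $|z|\le R'$. For $0\le\tau\le1$ put
$$U^\tau=\Xi^{-1}\big(\pi_+(U)(\tau z),\,\tau U_0\big).$$
This is defined by the maximum principle, and is a continuous path in $\fL_\R$ from $0$ to $U$. Moreover
$$e^{U^\tau}=\cA_+(\tau z)\,e^{\pi_-(U^\tau)}.$$
The right side is defined and invertible for $1/R\le|z|\le R'$, and depends continuously on $\tau$ there. The symmetry $(e^{U^\tau})^*=e^{U^\tau}$ gives the corresponding extension to $1/R'\le|z|\le R$. We have obtained a path in $\Gamma_{\br'}$ from $I$ to $\cA$.
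\end{proof}

\subsection{Proof of Theorem \ref{global}(1)}
Write $\cA=e^{U_N}\cdots e^{U_1}$. For $0\le j\le N$, let $\chi_j$ be $N+1$ times the indicator function of $[\frac j{N+1},\frac{j+1}{N+1})$. Put $b=\sum_{j=1}^N\chi_jU_j$. Then
$$\cP(b+\chi_0W)=\cA e^W\qquad(W\in X(\g)).$$
So $\cP(b)=\cA$, and $b$ is regular for $A=0$, $V=\g$, with $M=\chi_0\mathrm{Id}$. Proposition \ref{correct} gives the generator. \qed

\subsection{Proof of Theorem \ref{global}(2)}
Let
$$V=\left\{\begin{pmatrix}0&0\\ Q&0\end{pmatrix}:Q=Q^T\right\},\qquad A=\begin{pmatrix}0&I\\ Q_0&0\end{pmatrix},$$
where $Q_0=-\operatorname{diag}(\nu_1^2,\dots,\nu_n^2)$ and $\nu_j=4\pi j$. Then $e^{A/2}=I$, and $A+V$ is the set of matrices of the form \eqref{schr}.

We first check \eqref{kalman}. Identify $sp(2n,\R)$ with the quadratic Hamiltonians in $(y,\dot y)$. Then $V$ is spanned by the products $y_jy_l$, and $e^{-tA}Ve^{tA}$ by the products $y_j(t)y_l(t)$. Here
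$$y_j(t)=\zeta_je^{i\nu_jt}+\bar\zeta_je^{-i\nu_jt},$$
and the $\zeta_j,\bar\zeta_j$ form a basis of the complex linear forms in the initial data. For $j\ne l$ the four frequencies $\pm\nu_j\pm\nu_l$ are distinct, and for $j=l$ so are the three frequencies $0,\pm2\nu_j$. Hence, as $t$ varies, the complex span of these products contains every quadratic monomial in the $\zeta_j,\bar\zeta_j$. By Lemma \ref{gram}, \eqref{kalman} holds.

Say that a map $\T^{d-1}\to G$ is \emph{reached in time $T$} if it is the transfer matrix over $[0,T]$ of an equation $\ddot y=Q(t,x)y$, where $Q$ is symmetric and integrable in $t$ with values in $C^\omega_h$. Concatenation multiplies the maps and adds the times. By Theorem \ref{local}, $e^U$ is reached in time $1$ whenever $\|U\|_h<\epsilon$. Hence an arbitrary $e^U=(e^{U/T})^T$ is reached in every integer time $T>\|U\|_h/\epsilon$.

Let $\Delta_\lambda=\operatorname{diag}(\lambda^{-1/2}I,\lambda^{1/2}I)$, and let $T$ be a large integer. By Proposition \ref{oka}, $\Delta_{2T}^{-1}\cA\Delta_{2T}$ is a product of a fixed number of exponentials whose exponents have norm $O(\log T)$. It is therefore reached in an integer time $O(\log T)$. Since $I$ is reached in time $1$, it is also reached in time exactly $T$. Replacing $Q(t,x)$ by $\lambda^2Q(\lambda t,x)$ divides the time by $\lambda$, and changes the transfer matrix $\Psi$ to $\Delta_\lambda\Psi\Delta_\lambda^{-1}$. Taking $\lambda=2T$, we conclude that $\cA$ is reached in time $\frac12$.

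Use this potential on $[\frac12,1]$, and $Q_0$ on $[0,\frac12]$. We obtain $b\in\cL(V)$, vanishing on $[0,\frac12]$, with $\cP(A+b)=\cA$. By \eqref{DP} and Lemma \ref{gram}, $b$ is regular, with $M$ supported in $[0,\frac12]$. Proposition \ref{correct} gives a generator in $A+\cB^\mu_h(V)$. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $\Phi^t$ be the flow of the given system and $\cA$ its Poincar\'e map. By Theorem \ref{global}(2), $\cA$ is also the Poincar\'e map of an analytic Schr\"odinger system, with flow $\tilde\Phi^t$. Define
$$B(t,x+t\mu)=\tilde\Phi^t(0,x)\Phi^t(0,x)^{-1}.$$
This is analytic and conjugates the two systems. It is $1$-periodic in the first variable, because both flows satisfy $\Phi^{t+1}(0,x-\mu)=\Phi^t(0,x)\cA(x-\mu)$. \qed

\section{Optimality for one frequency}

In this section $d=2$ and $\mu=\alpha$ is irrational. For $A\in C^\omega_s(\T^2,\g)$ define
$$\Lambda_s(A)=\lim_{j\to\infty}\frac1j\log\|\Phi^j\|_s=\inf_{j\ge1}\frac1j\log\|\Phi^j\|_s .$$
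Both one-frequency statements follow from the next proposition.

\begin{Proposition}\label{growth}
Suppose that $G$ contains a non-central circle. There is $c=c(G)>0$ with the following property. For every irrational $\alpha$ and every $h>0$, there are $\cA\in C^\omega_h(\T,G)$, continuous up to the boundary and arbitrarily close to $I$, such that
$$\Lambda_s(A)\ge c\,(s-h_*)$$
for every $s\in(h_*,h]$ and every generator $A\in C^\omega_s(\T^2,\g)$ of $(\alpha,\cA)$.
\end{Proposition}

The proof is a category argument of Anosov--Katok type in the closure of the reducible cocycles; compare \cite{KXZ}. We perturb a cocycle by one resonant term. Whatever generator is chosen, a linear combination of the iterates $\Phi^j$ displays this term as a Fourier coefficient on $\T^2$ whose index is almost orthogonal to $\omega$.

\subsection{An interpolation polynomial}
Products of sines like those below are familiar from the theory of the almost Mathieu operator \cite{AJ}.

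\begin{Lemma}\label{filter}
Let $K=q-1$, where $q$ runs through the denominators of the convergents of $\alpha$, and let
$$P_K(\zeta)=(\zeta-1)\prod_{0<|\nu|\le K}\Big(\frac{\zeta-e^{2\pi i\nu\alpha}}{1-e^{2\pi i\nu\alpha}}\Big)^2=\sum_{j=0}^{4K+1}c_j\zeta^j .$$
Then $P_K(1)=0$, $P_K'(1)=1$, and $\sum_j|c_j|\le e^{o(K)}$.
\end{Lemma}

\begin{proof}
It suffices to show that $|P_K|\le e^{o(K)}$ on the unit circle. The continuous functions $\max(\log|1-e^{2\pi ix}|,-T)$ have integrals tending to $0$ as $T\to\infty$. By unique ergodicity of the rotation, the product of the numerators is therefore at most $e^{o(K)}$, uniformly for $|\zeta|=1$.

For the denominators, let $1\le\nu<q$ and $\|\nu p/q\|_\T=u/q$. By \eqref{cf} we have $\|\nu\alpha\|_\T\ge\max(u-1,\frac12)/q$. Concavity of the sine gives
$$|\sin\pi\nu\alpha|\ge\frac{\max(u-1,\frac12)}{u}\,|\sin(\pi\nu p/q)| .$$
Each integer $1\le u\le q/2$ occurs at most twice, and the product of the fractions over these $u$ is at least $1/q$. Since $\prod_{\nu=1}^{q-1}|2\sin(\pi\nu p/q)|=q$, we get $\prod_{\nu=1}^{K}|1-e^{2\pi i\nu\alpha}|\ge1/q$.
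\end{proof}

\subsection{Proof of Proposition \ref{growth}}
Let $J$ generate the non-central circle, and write
$$R_t=e^{2\pi tJ}=\sum_ae^{2\pi iat}\Pi_a,$$
where the $\Pi_a$ are the spectral projections and $a$ runs over a finite set of integers. Let $w$ be the diameter of this set. Since $\ad_J$ is semisimple and nonzero on $\g$, there is $Y\in\g$ with $\ad_J^2Y\ne0$. For small $\tau\ne0$, the matrix $Z=e^{\tau Y}Je^{-\tau Y}$ then does not commute with $J$. Let $m$ be the largest value of $|a'-b'|$ with $\Pi_{a'}Z\Pi_{b'}\ne0$. Then $1\le m\le w$. As $J$ and $Z$ are real, we can fix $a,b$ with
$$a-b=m,\qquad\Pi_aZ\Pi_b\ne0 .$$
We prove the proposition with $c=1/(2w)$.

Let $\mathcal R$ be the closure, for $\|\cdot\|_h$, of the set of maps
\begin{equation}\label{red}
\mathcal C(x+\alpha)R_\rho\,\mathcal C(x)^{-1},
\end{equation}
where $\rho\in\R$ and $\mathcal C\in C^\omega_h(\T,G)$ is continuous up to the boundary. It is a complete metric space containing $I$. For $s\in(h_*,h)$ and $N\ge1$, put $\eta=c(s-h_*)$. Let $\mathcal K_{s,N}$ be the set of $\cA\in\mathcal R$ having a generator with
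\begin{equation}\label{bounds}
\|A\|_s\le N,\qquad\|\Phi^j\|_s\le Ne^{\eta j}\quad(j=0,1,2,\dots).
\end{equation}
By Montel's theorem, $\mathcal K_{s,N}$ is closed.

It is enough to show that $\mathcal K_{s,N}$ has empty interior in $\mathcal R$. Indeed, Baire's theorem then gives $\cA$ arbitrarily near $I$ which lies in no $\mathcal K_{s',N}$ with $s'$ rational and $N$ an integer. If a generator of $\cA$ had $\Lambda_s(A)<c(s-h_*)$, the same inequality would hold for some rational $s'\in(h_*,s)$, and $\cA$ would lie in some $\mathcal K_{s',N}$.

Suppose, then, that $\mathcal K_{s,N}$ contains a neighborhood in $\mathcal R$ of a map \eqref{red}.

\smallskip
\noindent\textbf{Step 1: a resonant perturbation.} Put $L=w(2+|\alpha|)$, and let $K\to\infty$ as in Lemma \ref{filter}. By minimality of the rotation, we can choose integers $k,p$, depending on $K$, such that
$$K/k\to L,\qquad k\alpha-p\to\rho .$$
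Put $\delta=k^{-1}e^{-2\pi hmk}$ and
$$\cA_K(x)=\mathcal C(x+\alpha)R_{k(x+\alpha)}\,e^{\delta Z}R_{-kx}\,\mathcal C(x)^{-1}.$$
Since $Z$ is conjugate to $J$ in $G$, we have $\cA_K\in\mathcal R$. By the definition of $m$, $\|\delta R_{kx}ZR_{-kx}\|_h=O(1/k)$. So $\cA_K$ converges to \eqref{red}. For large $K$ it therefore has a generator satisfying \eqref{bounds}. Denote its flow by $\Phi_K^t$.

For $0\le t\le1$ put $B_K(t,x)=\Phi^t_K(0,x)\mathcal C(x)$. The Fourier coefficients in $x$ satisfy
\begin{equation}\label{decay}
\|\hat B_K(t,l)\|\le Ce^{-2\pi s|l|},
\end{equation}
uniformly in $K$ and $t$. Passing to a subsequence, we may assume that $B_K$ converges uniformly on $[0,1]\times\T$ to a continuous invertible $B$, with $B(0,\cdot)=\mathcal C$. The flow identity
$$\Phi_K^j(t,x+t\alpha)\Phi_K^t(0,x)=\Phi_K^t(0,x+j\alpha)\Phi_K^j(0,x)$$
gives
\begin{equation}\label{iter}
\Phi^j_K(t,x+t\alpha)=B_K(t,x+j\alpha)R_{k(x+j\alpha)}\,e^{j\delta Z}R_{-kx}B_K(t,x)^{-1}.
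\end{equation}

\smallskip
\noindent\textbf{Step 2: isolating the resonant term.} Since $\mathcal C$ is invertible, there is $l_0\in\Z$ with $\hat{\mathcal C}(l_0)\Pi_aZ\Pi_b\ne0$. With the coefficients $c_j$ of Lemma \ref{filter}, define
$$H_K(\theta)=\sum_{j=0}^{4K+1}c_j\,e^{-2\pi ij(l_0+ak)\alpha}\,\Phi^j_K(\theta).$$
By \eqref{bounds},
\begin{equation}\label{upper}
\|H_K\|_s\le e^{4\eta Lk+o(k)} .
\end{equation}
Expand the first two factors on the right of \eqref{iter}. Writing $\nu=l-l_0+(a'-a)k$, we find that for $(t,x)\in[0,1]\times\T$ the matrix $H_K(t,x+t\alpha)$ equals
$$\sum_{l,a'}e^{2\pi i(l+a'k)x}\hat B_K(t,l)\,\Pi_{a'}\,P_K\big(e^{2\pi i\nu\alpha}e^{\delta Z}\big)\,R_{-kx}B_K(t,x)^{-1}.$$
For $|\zeta|=1$, Lemma \ref{filter} gives
$$P_K(\zeta e^{\delta Z})=P_K(\zeta)I+\delta\zeta P_K'(\zeta)Z+O(e^{o(k)}\delta^2).$$
We sort the terms according to $\nu$, using \eqref{decay} each time.
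\begin{itemize}
\item If $|\nu|>K$, then $|l|>K-wk-|l_0|$. These terms contribute at most $e^{-2\pi s(L-w)k+o(k)}$. This is $o(\delta)$, since $s(L-w)=sw(1+|\alpha|)>hm$.
\item If $0<|\nu|\le K$, then $e^{2\pi i\nu\alpha}$ is a double zero of $P_K$. These terms contribute $O(e^{o(k)}\delta^2)=o(\delta)$.
\item If $\nu=0$ and $a'\ne a$, then $|l|\ge k-|l_0|$ and $P_K(e^{\delta Z})=O(\delta)$. These terms contribute $o(\delta)$.
\end{itemize}
Only the term $l=l_0$, $a'=a$ remains. Expanding $R_{-kx}$, we obtain, uniformly on $[0,1]\times\T$,
\begin{equation}\label{main}
\delta^{-1}H_K(t,x+t\alpha)=\sum_{b'}e^{2\pi i(a-b')kx}\,\Theta_{b'}(t,x)+o(1),
\end{equation}
where
$$\Theta_{b'}(t,x)=e^{2\pi il_0x}\hat B(t,l_0)\,\Pi_aZ\Pi_{b'}\,B(t,x)^{-1}.$$
These functions are continuous and independent of $K$. By the choice of $l_0$, $\Theta_b(0,x)\ne0$.

\smallskip
\noindent\textbf{Step 3: a Fourier coefficient that is too large.} The functions
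$$e^{2\pi i(m\rho t+j_1t+j_2(x+t\alpha))},\qquad (j_1,j_2)\in\Z^2,$$
form an orthonormal basis of $L^2([0,1]\times\T)$. Fix $(j_1,j_2)$ for which the corresponding coefficient $\gamma$ of $\Theta_b$ is nonzero. For $\bk=(j_1-mp,\ j_2+mk)$ we have
$$\langle\bk,(t,x+t\alpha)\rangle=mkx+m(k\alpha-p)t+j_1t+j_2(x+t\alpha).$$
By \eqref{main} and the Riemann--Lebesgue lemma, $\delta^{-1}\hat H_K(\bk)\to\gamma$. Hence
$$\|\hat H_K(\bk)\|=e^{-2\pi hmk+o(k)} .$$
On the other hand, the absolute values of the two entries of $\bk$ add up to $m(1+|\alpha|)k+O(1)$. By \eqref{upper} and Cauchy's estimate,
$$\|\hat H_K(\bk)\|\le e^{4\eta Lk-2\pi sm(1+|\alpha|)k+o(k)} .$$
Comparing the exponents gives
$$2\pi m(1+|\alpha|)(s-h_*)\le4\eta L=2(2+|\alpha|)(s-h_*),$$
which is false. \qed

\subsection{Proof of Theorem \ref{optloc}(2)}
We may assume that $s\le h$. Take $\cA_j\to I$ from Proposition \ref{growth}. Suppose that generators $A_j$ converge in $C^\omega_s$ to a constant $\tilde A$. Then $e^{\tilde A}=\lim\cA_j=I$, so the time-one maps of the $A_j$ tend to $I$ in $C^\omega_s(\T^2,G)$. Thus $\limsup\Lambda_s(A_j)\le0$, contrary to the proposition. \qed

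\subsection{Proof of Theorem \ref{optglob}(1)}
A generator of width $s$ with values in the Lie algebra of $SE(2)$ has the form
\begin{equation}\label{se2}
A=\begin{pmatrix}2\pi gJ_0&f\\0&0\end{pmatrix},\qquad J_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
with $g\in C^\omega_s(\T^d,\R)$ and $f\in C^\omega_s(\T^d,\R^2)$. Let $s'<s$. The averages $t^{-1}\int_0^tg(\theta+\tau\omega)\,d\tau$ converge to the real number $\hat g(0)$, uniformly for $|\im\theta|\le s'$. So the rotation block of $\Phi^t$ has norm $e^{o(t)}$ there. By variation of constants, the translation part is at most $e^{o(t)}$ as well. Hence $\Lambda_{s'}(A)=0$ for every $s'<s$, and the cocycles of Proposition \ref{growth} have no generator of width $s>h_*$. \qed

\section{Optimality for any number of frequencies}

Order the coordinates so that $\alpha=\mu_1$ satisfies $|\alpha|=|\mu|$. For a function $v$ on $\T^{d-1}$, let $\hat v(k)$ denote the coefficient of $e^{2\pi ikx_1}$.

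\subsection{A scalar estimate}
The following lemma shows that near a strong resonance only the resonance site of \cite{YZ} contributes.

\begin{Lemma}\label{scalar}
Let $f\in C^\omega_s(\T^d,\C)$, $\rho\in\R$ and $v(x)=\int_0^1e^{-2\pi i\rho t}f(t,x+t\mu)\,dt$. Then for $k\ge1$,
$$|\hat v(k)|\le C(s,\rho)\,\|f\|_s\big(e^{-2\pi s(1+|\mu|)k}+\|k\alpha-\rho\|_\T\big).$$
\end{Lemma}

\begin{proof}
We have
$$\hat v(k)=\sum_{j\in\Z}\hat f(j,k,0,\dots,0)\int_0^1e^{2\pi i(j+k\alpha-\rho)t}\,dt,$$
and the coefficients of $f$ here are at most $\|f\|_se^{-2\pi s(|j|+k)}$. Choose $j_0$ with $|j_0+k\alpha-\rho|\le\frac12$. Then $|j_0|\ge k|\mu|-|\rho|-\frac12$, which gives the first term. For $j\ne j_0$ the integral is at most $2\|k\alpha-\rho\|_\T$ in modulus, which gives the second.
\end{proof}

Call $\rho$ \emph{resonant} if the set
$$\mathcal S_\rho=\{k\ge1:\|k\alpha-\rho\|_\T<e^{-k^2}\}$$
is infinite. The resonant numbers form a dense $G_\delta$ set.

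\subsection{Proof of Theorem \ref{optloc}(1)}
Let $J$ generate a non-central circle. Choose a nonzero complex linear form $\ell$ on $\g\otimes\C$ with $\ell\circ\ad_J=im\ell$ for an integer $m\ne0$, and choose $Y\in\g$ with $\ell(Y)\ne0$. Let $\rho$ be resonant and $A=2\pi\rho J/m$. For $k\in\mathcal S_\rho$ put $U=\cos(2\pi kx_1)Y$.

Suppose that for small $\varepsilon>0$ the cocycle $(\mu,e^Ae^{\varepsilon U})$ has a generator $A+F_\varepsilon$ with $\|F_\varepsilon\|_s\le c\varepsilon\|U\|_h$. By \eqref{DP},
$$\int_0^1e^{-2\pi i\rho t}\,\ell\big(F_\varepsilon(t,x+t\mu)\big)\,dt=\varepsilon\,\ell(Y)\cos2\pi kx_1+O(\varepsilon^2).$$
Apply Lemma \ref{scalar}, divide by $\varepsilon$, and let $\varepsilon\to0$ with $k$ fixed. We get
$$|\ell(Y)|\le Ce^{2\pi hk}\big(e^{-2\pi s(1+|\mu|)k}+e^{-k^2}\big),$$
with $C$ independent of $k$. Since $s(1+|\mu|)>h$, this fails for large $k\in\mathcal S_\rho$. \qed

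\subsection{Proof of Theorem \ref{optglob}(2)}
Identify the plane with $\C$. Take a small resonant $\rho$ and a small $\varepsilon>0$. Let $\cA(x)$ be the motion $u\mapsto e^{2\pi i\rho}(u+v(x))$, where
$$v(x)=\varepsilon\sum_{k\in\mathcal S_\rho}k^{-2}e^{-2\pi hk}e^{2\pi ikx_1}.$$
Then $\cA$ is continuous on the closed strip of width $h$, and close to $I$ there.

Suppose that it has a generator \eqref{se2} of width $s>h_*$. The system reads $\dot u=2\pi igu+f$. The integral $\int_0^1g(t,x+t\mu)\,dt$ is continuous in $x$ and congruent to $\rho$ modulo $1$. So it is a constant $\rho'\in\rho+\Z$, and $\rho'=\hat g(0)$. Let $h_*<s'<s$. Since $\beta(\mu)=0$, the equation $\partial_\omega\psi=g-\rho'$ has a solution $\psi\in C^\omega_{s'}(\T^d,\R)$. Then $\psi(0,x+\mu)=\psi(0,x)$, so $\psi(0,\cdot)$ is constant, and we may take it to be zero. Variation of constants gives
$$v(x)=\int_0^1e^{-2\pi i\rho't}\,\big(e^{-2\pi i\psi}f\big)(t,x+t\mu)\,dt .$$
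For large $k\in\mathcal S_\rho$, this contradicts Lemma \ref{scalar} applied with width $s'$. \qed

\subsection{Proof of Theorem \ref{optglob}(3)}
Let $R_t=e^{2\pi tJ}$ be a circle in $G$. Then $\chi(t)=\tr R_t$ is a nonconstant trigonometric polynomial. By the Borel--Cantelli lemma, for almost every $\rho$ and all large $q$ the point $q\rho$ is at distance at least $q^{-2}$ from the zeros of $\chi'$. Fix a small such $\rho$. Then $|\chi'(q\rho)|\ge q^{-C}$ for large $q$.

Choose inductively a rapidly increasing sequence $q_j$ with $q_1$ large, such that, writing $k_j=jq_j$,
$$\|q_j\mu\|_\T\le e^{-jk_j},\qquad q_j\ge\sum_{i<j}\frac{k_i}{\|k_i\alpha\|_\T},\qquad q_{j+1}>jk_j .$$
Put
$$\varepsilon_j=e^{-q_j-2\pi hk_j},\qquad\varphi(x)=\rho+\sum_j\varepsilon_j\cos2\pi k_jx_1,\qquad\cA=R_\varphi .$$
Again $\cA$ is continuous on the closed strip of width $h$, and close to $I$ there.

Write $q=q_j$ and $k=k_j$. We claim that on the real torus
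$$\sum_{\nu=0}^{q-1}\varphi(x+\nu\mu)=q\rho+q\varepsilon_j\cos2\pi kx_1+O(q^2e^{-jk}).$$
Indeed, a term of $\varphi$ with index $i<j$ gives a geometric sum of size $O(k_i\|q\alpha\|_\T/\|k_i\alpha\|_\T)$. The term with index $j$ differs from the stated one by $O(\varepsilon_jq^2j\|q\alpha\|_\T)$. The later terms give $O(qe^{-q_{j+1}})$ in total.

Suppose that $\cA$ has a generator $A$ of width $s$, and let $f=\tr\Phi^q$. By the claim and Taylor's formula, as $j\to\infty$,
$$f(0,x)=\chi(q\rho)+\chi'(q\rho)\,q\varepsilon_j\cos2\pi kx_1+O(q^2\varepsilon_j^2).$$
Since $q=o(k)$, the coefficient of $e^{2\pi ikx_1}$ in $f(0,\cdot)$ has modulus $e^{-2\pi hk+o(k)}$.

On the other hand, $\|f\|_s\le ne^{q\|A\|_s}=e^{o(k)}$, and on the real torus
$$\partial_\omega f(\theta)=\tr\big[(A(\theta+q\omega)-A(\theta))\Phi^q(\theta)\big]=O(e^{o(k)-jk}).$$
So $f(0,x)$ differs from $\int_0^1f(t,x+t\mu)\,dt$ by $O(e^{o(k)-jk})$. Lemma \ref{scalar}, applied with $0$ in place of $\rho$, now gives
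$$e^{-2\pi hk}\le e^{o(k)}\big(e^{-2\pi s(1+|\mu|)k}+e^{-jk}\big).$$
Letting $j\to\infty$, we conclude that $s\le h_*$. \qed

\end{document}
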